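# RIEMANNIAN SUBMERSIONS AND LIPSCHITZ MINIMIZERS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study maps with the least Lipschitz constant in the homotopy class of a Riemannian submersion. DeTurck, Gluck and Storm proved that the Hopf fibrations are such minimizers, unique up to isometries, and conjectured the same for all Riemannian submersions of compact homogeneous spaces. We settle both parts of this conjecture.

The method has a parallel in Koshkin's work on Faddeev–Skyrme models. A map is lifted to the total space and the vertical part of its derivative is controlled by gauge-fixing. For loops this part can be removed completely, which lets us test a Lipschitz constant against the homology of the loop space.

We prove that every Riemannian submersion of closed manifolds is a minimizer, with no homogeneity assumption. Uniqueness is false in general, already for Berger spheres. It holds for $G\to G/H$ when $G$ is compact, simple and simply connected and $H$ is fixed by an involution. This includes the projections onto symmetric spaces, flag manifolds and Stiefel manifolds.

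# 1 Introduction

## 1.1 Preliminaries

Every homotopy class of maps between closed Riemannian manifolds contains a map with the least Lipschitz constant. We call it a *minimizer*. In 1978 Gromov [Gr] began the study of how this constant depends on the class, using among other things the lengths needed to represent homology classes of loop spaces. Exact values are rarely known. Comparing volumes often gives them when the two dimensions agree, but it gives nothing for a fibration with null-homologous fibers.

In 2013 DeTurck, Gluck and Storm [DGS] proved that the Hopf fibrations of round spheres are minimizers, unique up to isometries of the domain and the range. They did the same for the Stiefel projection $V_2\mathbb R^4\to G_2\mathbb R^4$ and proposed the following general statement.

**Conjecture (DeTurck–Gluck–Storm).** *A Riemannian submersion of compact homogeneous spaces is a minimizer in its homotopy class, and it is the only one up to isometries of the domain and the range.*

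Wen [We] confirmed it for the multiplication maps $S^n\times S^n\to S^n$, $n=1,3,7$. He also showed that uniqueness can fail without homogeneity. The Hopf map $S^3\to S^2$ is also known to minimize several integral energies, see [Ri] and the recent paper [WZ]. These arguments rest on the geometry of round spheres. We know of no earlier result for general homogeneous spaces, or even for all projections onto Grassmannians.

A related use of lifts appears in Koshkin's treatment of Faddeev–Skyrme models [Ko], which develops ideas of Auckly and Kapitanski [AK]. There a map into $G/H$ is described by a lift $u$ into $G$, and $a=u^{-1}du$ is split into an isotropic part $a^\Vert$ and a coisotropic part $a^\perp$. The energy depends only on $a^\perp$, while $a^\Vert$ is a connection that can be gauge-fixed at no cost. In this language, the horizontal lift that we use for loops is the gauge in which $a^\Vert$ is zero. We study the minimizers themselves on the coset bundle of [Ko], and their lifts turn out to be gauge equivalent to isometries.

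## 1.2 Main results

The first part of the conjecture holds without any symmetry.

**Theorem 1.** *Let $\varphi:M\to X$ be a Riemannian submersion of closed connected manifolds with $\dim X>0$. Then every map homotopic to $\varphi$ has Lipschitz constant at least $1$.*

The second part is false as stated.

**Theorem 2.** *Let $S^3_r$ be the Berger sphere obtained by stretching the Hopf fibers of the unit sphere by a factor $r>1$. The homotopy class of the homogeneous Riemannian submersion $S^3_r\to S^2$ contains a continuum of minimizers, no two of which are related by isometries.*

We therefore turn to normal metrics. Let $G$ be a compact connected simply connected Lie group with a bi-invariant metric, and give its coset spaces the quotient metrics. Let $\theta$ be an isometric involutive automorphism of $G$ that fixes no simple factor pointwise. Write $G^\theta$ for its fixed subgroup.

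**Theorem 3.** *Let $H\subset G^\theta$ be a closed subgroup and $\varphi:G\to G/H$ the projection. Then every minimizer homotopic to $\varphi$ has the form $\varphi\circ\Phi$, where $\Phi$ is an isometry of $G$.*

If $G$ is simple, such a $\theta$ exists when $G/H$ is a symmetric space presented by its symmetric pair. It also exists when the centralizer of $H$ has positive dimension, since a circle in $\operatorname{Ad}G$ contains an involution. This covers flag manifolds and Stiefel manifolds. Taking $G=S\times S$ with the flip gives uniqueness for the multiplication $S\times S\to S$ of every compact simply connected group. For $S=SU_2$ this is Wen's theorem.

**Corollary 4.** *Let $K\subset H\subset G^\theta$ be closed subgroups. Every minimizer homotopic to the projection $G/K\to G/H$ is an isometry $G/K\to G/K_1$ followed by the projection $G/K_1\to G/H$, for some closed subgroup $K_1\subset H$.*

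## 1.3 Short summary

Chapter 2 proves Theorems 1 and 2. Chapter 3 shows that a minimizer into a symmetric space is a Riemannian submersion and finds the algebraic form of its horizontal lifts. Chapter 4 assembles these lifts into an isometry and deduces Theorem 3 and Corollary 4.

# 2 Loops and minimality

If a map homotopic to $\varphi$ contracted all lengths, we could shorten long loops in $X$ by lifting them and mapping them back. In this chapter we show that the topology of the loop space forbids this.

## 2.1 Gauge-fixing along paths

Consider first $\varphi:G\to G/H$. Write a path in $G/H$ as $\varphi\circ u$ and put $a=u^{-1}\dot u$. Its speed is $|a^\perp|$. Replacing $u$ by $uw$, with $w$ a path in $H$, replaces $a^\Vert$ by $w^{-1}a^\Vert w+w^{-1}\dot w$. We can make this zero by solving an ordinary differential equation, and then the lift has the same length as the path.

For a general Riemannian submersion the same gauge is given by the horizontal lift. The lift of a loop need not close up, but the resulting error is bounded independently of the length.

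**Definition (Families of loops).** A *family* is a set of loops at a point $x_0\in X$, parametrized by a finite polyhedron. The loops are $C^1$ on the intervals of a common partition and depend continuously on the parameter in the piecewise $C^1$ topology.

Any map from a finite polyhedron to the loop space $\Omega X$ is homotopic to a family of broken geodesics.

**Lemma 1.** *Let $\psi$ be a smooth map homotopic to $\varphi$, with Lipschitz constant $\ell$. There is a constant $C$ such that every family of loops of length at most $R$ is homotopic to a family of loops of length at most $\ell R+C$.*

*Proof.* Choose a smooth homotopy $h_s$ with $h_0=\varphi$ and $h_1=\psi$. Since $M$ is compact, the tracks $s\mapsto h_s(p)$ have length at most some $C/2$. Fix $p_0$ over $x_0$ and let $\tilde\gamma$ be the horizontal lift of $\gamma$ starting at $p_0$. It has the same length as $\gamma$ and depends continuously on $\gamma$.

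Let $T_s\gamma$ be the concatenation of three paths: the track of $p_0$ up to time $s$, the path $h_s\circ\tilde\gamma$, and the reversed track of $\tilde\gamma(1)$ up to time $s$. Since $\varphi(\tilde\gamma(1))=x_0$, this is a loop at $x_0$. It depends continuously on $(s,\gamma)$. The loop $T_0\gamma$ is a reparametrization of $\gamma$, and $T_1\gamma$ has length at most $\ell R+C$. ∎

## 2.2 The lower bound

We use the following result [Se, Ch. IV].

**Theorem (Serre).** *If $Y$ is a closed simply connected manifold of positive dimension, then $H_k(\Omega Y;\mathbb Z_2)\ne0$ for infinitely many $k$.*

*Proof of Theorem 1.* Suppose that $\psi\simeq\varphi$ has Lipschitz constant $\ell<1$. Smoothing changes this constant arbitrarily little, so we may assume that $\psi$ is smooth. Iterating Lemma 1, we deform any family into one whose loops have length at most
$$R_0=\frac{C}{1-\ell}+1 .$$
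This number does not depend on the family. In particular every element of $\pi_1(X)$ is represented by a loop of length at most $R_0$, so $\pi_1(X)$ is finite.

Reparametrize each loop of the shortened family proportionally to $t+\operatorname{length}(\gamma|_{[0,t]})$. The loops become $(R_0+1)$-Lipschitz. Choose $N$ with $(R_0+1)/N$ less than the injectivity radius. Replace each loop by the broken geodesic through its values at the times $i/N$.

Thus every family factors up to homotopy through a fixed open subset of $X^{N-1}$. Hence $H_k(\Omega X;\mathbb Z_2)=0$ for $k>(N-1)\dim X$. But the identity component of $\Omega X$ is the loop space of the universal cover of $X$, which is a closed manifold. This contradicts Serre's theorem. ∎

## 2.3 Berger spheres

*Proof of Theorem 2.* View $S^3_r$ as the group of unit quaternions with the left-invariant metric in which $i/r,\,j,\,k$ are orthonormal. The projection $\varphi(q)=qe^{i\mathbb R}$ is an equivariant Riemannian submersion onto the sphere of radius $1/2$.

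For $0\le\vartheta\le\pi/2$ choose a unit quaternion $b$ with $bib^{-1}=i\cos\vartheta+j\sin\vartheta$. Put $\psi_\vartheta(q)=\varphi(qb)$. This map is homotopic to $\varphi$. In the left trivialization its differential is, up to an isometry of the target, the Euclidean projection of $\operatorname{Im}\mathbb H$ onto $(bib^{-1})^\perp$. In orthonormal frames its matrix is
$$\begin{pmatrix}0&0&1\\ -r^{-1}\sin\vartheta&\cos\vartheta&0\end{pmatrix}.$$
The singular values are $1$ and $(\cos^2\vartheta+r^{-2}\sin^2\vartheta)^{1/2}$. So $\psi_\vartheta$ is $1$-Lipschitz, and it is a minimizer by Theorem 1. The second singular value is unchanged by composing with isometries and is strictly decreasing in $\vartheta$. ∎

# 3 Minimizers into symmetric spaces

In this chapter and in Section 4.1 we assume $H=G^\theta$. Then $H$ is connected and $X=G/H$ is a simply connected symmetric space. We fix a $1$-Lipschitz map $\psi:G\to X$ homotopic to the projection $\varphi$. The bounded error in Lemma 1 will be avoided by using explicit cycles of loops in $G$.

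## 3.1 Roots and loops

We recall standard facts from [He]. Write $\mathfrak g=\mathfrak h\oplus\mathfrak p$ for the decomposition by $\theta$, and $o=eH$. Let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace and $\mathfrak m$ its centralizer in $\mathfrak h$. Every element of $\mathfrak p$ is $H$-conjugate to an element of $\mathfrak a$, and $\exp\mathfrak a$ is a torus. There is an orthogonal decomposition over the positive restricted roots:
$$\mathfrak g=\mathfrak m\oplus\mathfrak a\oplus\bigoplus_{\lambda>0}\mathfrak g_\lambda,\qquad \mathfrak g_\lambda=\mathfrak h_\lambda\oplus\mathfrak p_\lambda,\qquad \dim\mathfrak h_\lambda=\dim\mathfrak p_\lambda=m_\lambda .$$
For $x\in\mathfrak a$ we have $\operatorname{ad}_x=\lambda(x)J$ on $\mathfrak g_\lambda$. Here $J$ is an orthogonal complex structure exchanging $\mathfrak h_\lambda$ and $\mathfrak p_\lambda$.

A root $\lambda$ is *indivisible* if $\lambda/2$ is not a root. Its only other positive multiple that can be a root is $2\lambda$. We put $\mathfrak g_{2\lambda}=0$ if it is not.

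A vector $x\in\mathfrak a$ is *regular* if no root vanishes on it. Then $[\mathfrak h,x]=\bigoplus\mathfrak p_\lambda$. The centralizer $Z$ of $x$ in $G$ is connected with Lie algebra $\mathfrak m\oplus\mathfrak a$, so it fixes $\mathfrak a$ pointwise and preserves $\mathfrak m$.

Along the geodesic $u\exp(tx)o$ of $X$ the frames $u\exp(tx)$ are parallel, and the Jacobi operator is $-\operatorname{ad}_x^2$. We identify tangent spaces of $G$ with $\mathfrak g$ by left translations. Along the geodesic $p\exp(tv)$ the parallel fields are $\operatorname{Ad}(\exp(-tv/2))y$, and the Jacobi operator is $-\frac14\operatorname{ad}_v^2$.

We need two known theorems. Let $\Omega^c$ be the space of piecewise smooth loops at $o$ with energy $E=\int_0^1|\dot\gamma|^2dt<c$.

**Theorem (Bott–Samelson [BS]).** *For a compact symmetric space the map $H_*(\Omega^c;\mathbb Z_2)\to H_*(\Omega X;\mathbb Z_2)$ is injective for every $c$.*

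Bott and Samelson prove this for paths from $o$ to a generic point. The case of loops follows. Indeed, the energy on a cycle in $\Omega^c$ stays away from $c$, and appending a short path to a generic point and back costs arbitrarily little energy.

**Theorem (Berestovskii–Guijarro [BG]).** *A map of complete Riemannian manifolds that takes every ball $B_r(p)$ onto the ball of radius $r$ about the image of $p$ is a Riemannian submersion of class $C^{1,1}$.*

## 3.2 Lifting of geodesics

The cycles in the next proof are those of [BS]. Their dimensions match the indices of geodesics in $X$, a fact familiar from the theory of real loop Grassmannians [Na].

**Lemma 2.** *Let $p,u\in G$ with $\psi(p)=uo$, and let $x\in\mathfrak p$. Then there is $v\in\operatorname{Ad}(G)x$ such that*
$$\psi(p\exp tv)=u\exp(tx)o\quad\text{for all }t.$$

*Proof.* The map $g\mapsto u^{-1}\psi(pg)$ is again $1$-Lipschitz and homotopic to $\varphi$. So we may assume $p=u=e$. The set of vectors $x$ for which the claim holds is closed and invariant under scaling. Hence it suffices to treat a regular $x$ in some $\mathfrak a$ with $\exp x=e$. Then $|\lambda(x)|=2\pi n_\lambda$ with integers $n_\lambda>0$.

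**The cycle.** Let $0=t_0<\dots<t_l<1$ be the times at which $t\lambda(x)\in2\pi\mathbb Z$ for some root $\lambda$, and put $t_{l+1}=1$. Let $G_j$ be the identity component of the centralizer of $\exp(t_jx)$, so that $G_0=G$. Consider the closed manifold
$$\Gamma=G_0\times_ZG_1\times_Z\dots\times_ZG_l/Z .$$
A point $[g_0,\dots,g_l]$ defines a broken geodesic loop in $G$ of constant speed $|x|$:
$$\gamma(t)=(g_0\cdots g_j)\exp(tx)(g_0\cdots g_j)^{-1},\qquad t_j\le t\le t_{j+1}.$$
Let $\gamma_0(t)=\exp(tx)$. It corresponds only to the point $[e,\dots,e]$.

Each $\mathfrak g_\lambda$ occurs in the Lie algebras of $n_\lambda$ of the groups $G_j$. Therefore
$$k:=\dim\Gamma=\sum_{\lambda>0}2m_\lambda n_\lambda .$$
On the geodesic $\varphi\circ\gamma_0$ the root $\lambda$ contributes $2n_\lambda$ conjugate times in $(0,1]$, each with multiplicity $m_\lambda$. So the index plus the nullity of this geodesic also equals $k$.

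**The dual disc.** For large $N$ and all $c\le|x|^2+1$, the space $\Omega^c$ retracts onto the manifold $B^c$ of broken geodesics with breaks at the times $i/N$. Index and nullity are the same in $B^c$ [Mi, §16]. Let $\beta$ denote the critical point $\varphi\circ\gamma_0$.

Take a small closed disc $W$ through $\beta$, tangent to a maximal subspace on which the Hessian of $E$ is positive definite. It has codimension $k$. We have $E>|x|^2$ on $W\setminus\{\beta\}$. Fix $c>|x|^2$ below the minimum of $E$ on $\partial W$. Then $W\cap B^c$ is a properly embedded submanifold of $B^c$ without boundary. It defines a class $\omega\in H^k(B^c;\mathbb Z_2)$.

Define $\sigma_\psi:\Gamma\to B^c$ by joining the points $\psi(\gamma(i/N))$, and define $\sigma_\varphi$ in the same way. Both maps have $E\le|x|^2$, so they can meet $W$ only at $\beta$.

Suppose that $\sigma_\psi(\gamma)=\beta$. On each interval $[i/N,(i+1)/N]$ the $|x|$-Lipschitz path $\psi\circ\gamma$ joins points at distance $|x|/N$. Hence $\psi(\gamma(t))=\exp(tx)o$ for all $t\in[0,1]$. As $\psi$ is $1$-Lipschitz, $\gamma$ is locally minimizing. So $\gamma(t)=\exp(tv)$ with $v\in\operatorname{Ad}(G)x$. By periodicity this $v$ is as required. It remains to show that $\sigma_\psi$ meets $W$.

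**Transversality.** Apply the preceding argument to $\varphi$. The vector $v$ has $\mathfrak p$-component $x$ and norm $|x|$, so $v=x$. Hence $\sigma_\varphi^{-1}(W)=\{\gamma_0\}$.

The map $\sigma_\varphi$ is smooth. We claim that it is an immersion at $\gamma_0$. A tangent vector to $\Gamma$ is given by elements $\zeta_j$ of the Lie algebras of $G_j$, modulo $\mathfrak m\oplus\mathfrak a$. On $[t_j,t_{j+1}]$ its variation field is $\operatorname{Ad}(\exp(-tx))\eta-\eta$, where $\eta=\zeta_0+\dots+\zeta_j$. The $\mathfrak p_\lambda$-component of this field is
$$\big(\cos(t\lambda(x))-1\big)\,\eta_{\mathfrak p_\lambda}-\sin(t\lambda(x))\,J\eta_{\mathfrak h_\lambda}.$$
For large $N$ the interval contains three consecutive interior times $i/N$ with distinct values of $e^{\sqrt{-1}\,t\lambda(x)}$. Three points of a circle are not collinear. So if the expression vanishes at these times, then $\eta_{\mathfrak g_\lambda}=0$. Thus a vector in the kernel of $d\sigma_\varphi$ has all $\zeta_j\in\mathfrak m\oplus\mathfrak a$, which proves the claim.

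Since $E\circ\sigma_\varphi$ has a maximum at $\gamma_0$, the Hessian of $E$ is nonpositive on the $k$-dimensional image of $d\sigma_\varphi$. This image is therefore complementary to $T_\beta W$. We conclude that $\omega(\sigma_{\varphi*}[\Gamma])=1$.

**Comparison.** As $X$ is simply connected, $\psi$ and $\varphi$ are homotopic relative to $e$. Hence $\sigma_\psi$ and $\sigma_\varphi$ are homotopic in $\Omega X$. By the Bott–Samelson theorem they are homologous mod $2$ in $B^c$. So $\omega(\sigma_{\psi*}[\Gamma])=1$, and $\sigma_\psi$ meets $W$. ∎

By Lemma 2 the map $\psi$ takes balls onto balls of the same radius. It is therefore a $C^{1,1}$ Riemannian submersion.

## 3.3 Horizontal lifts

As in [Ko] we work on the coset bundle
$$\psi^*G=\{(p,u)\in G\times G\mid\psi(p)=uo\}.$$
It is a connected $C^{1,1}$ manifold. At each of its points the frame $u$ identifies $T_{\psi(p)}X$ with $\mathfrak p$. The horizontal lift is then a linear isometric map $L=L_{p,u}:\mathfrak p\to\mathfrak g$, Lipschitz in $(p,u)$. Its adjoint $L^*$ is $d\psi$, that is, the coisotropic part $a^\perp$ for a local lift of $\psi$ through $(p,u)$.

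The vector $v$ of Lemma 2 projects to $x$ and has the same norm, so it equals $Lx$. Thus
$$\psi(p\exp tLx)=u\exp(tx)o,\qquad Lx\in\operatorname{Ad}(G)x .\tag{3.1}$$

Fix $(p,u)$ and $x$. In parallel frames along these two geodesics the horizontal lift becomes
$$\Lambda_t=\operatorname{Ad}\big(\exp(tLx/2)\big)\,L_{p\exp tLx,\;u\exp tx}.\tag{3.2}$$
Note that $\Lambda_0=L$ and $\Lambda_tx=Lx$. Let $R_G=-\frac14\operatorname{ad}_{Lx}^2$ and $R_X=-\operatorname{ad}_x^2$ be the Jacobi operators. Let $S_G(t)$ and $S_X(t)$ denote $\sin(t\sqrt R)/\sqrt R$ for these two operators.

Apply (3.1) at the point with parameter $s$ to the vector $x+\varepsilon y$, and differentiate at $\varepsilon=0$. This gives
$$\Lambda_t^*\,S_G(t-s)\,\Lambda_s=S_X(t-s).\tag{3.3}$$
If $[x,y]=0$, then (3.3) yields $|S_G(t)Ly|\ge|t|\,|y|$, which forces $[Lx,Ly]=0$. So all the maps $\Lambda_t$ are admissible in the following sense.

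**Definition (Admissible maps).** A linear map $L:\mathfrak p\to\mathfrak g$ is *admissible* if $Lx\in\operatorname{Ad}(G)x$ for all $x$ and $L$ takes commuting vectors to commuting vectors.

Admissible maps are isometric. They remain admissible after composition with $\operatorname{Ad}(G)$ on the left or $\operatorname{Ad}(H)$ on the right.

**Lemma 3.** *Let $L$ be admissible.*

(i) *There is $b\in G$ with $L=\operatorname{Ad}(b)$ on $\mathfrak a$.*

*Suppose now that $L$ is the identity on $\mathfrak a$. Let $\lambda$ be indivisible and put $V=L(\mathfrak p_\lambda\oplus\mathfrak p_{2\lambda})$. Then*

(ii) *$L\mathfrak p\perp\mathfrak m$ and $V\subset\mathfrak g_\lambda\oplus\mathfrak g_{2\lambda}$;*

(iii) *$\dim(V\cap\mathfrak g_\lambda)\ge m_\lambda$.*

*Proof.* (i) After a conjugation, the abelian subspace $L\mathfrak a$ lies in a maximal abelian subalgebra of $\mathfrak g$ containing $\mathfrak a$. For each $x\in\mathfrak a$ we then have $Lx=wx$ for some $w$ in the Weyl group. A vector space is not a finite union of proper subspaces, so one $w$ works for all $x$.

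(ii) Fix a regular $x\in\mathfrak a$ with $\lambda(x)=1$. The map $L$ sends the $H$-orbit of $x$ into its $G$-orbit. Taking tangent spaces gives $L(\bigoplus\mathfrak p_\mu)\subset\bigoplus\mathfrak g_\mu$, and so $L\mathfrak p\perp\mathfrak m$. Moreover $V$ commutes with $\ker\lambda$, whose centralizer is
$$\mathfrak l=\mathfrak m\oplus\mathfrak a\oplus\mathfrak g_\lambda\oplus\mathfrak g_{2\lambda}.$$
This proves the inclusion.

(iii) We may assume that $2\lambda$ is a root. We first make two observations.

*(a) If $g_s$ is a path in $G$ with $g_0=e$ and $\operatorname{Ad}(g_s)x\in L\mathfrak p$, then $\operatorname{Ad}(g_s)\mathfrak m\perp L\mathfrak p$.*

Indeed, $L^{-1}\operatorname{Ad}(g_s)x$ is a path in $\mathfrak p\cap\operatorname{Ad}(G)x$. This set is a finite union of compact $H$-orbits, since it meets $\mathfrak a$ in a finite set. So the path equals $\operatorname{Ad}(k_s)x$ with $k_s\in H$. By (i) and (ii) there is $b_s$ with $L\operatorname{Ad}(k_s)=\operatorname{Ad}(b_s)$ on $\mathfrak a$ and $\operatorname{Ad}(b_s)\mathfrak m\perp L\mathfrak p$. Finally $g_s^{-1}b_s$ lies in $Z$ and hence preserves $\mathfrak m$.

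*(b) Let $0\ne w\in\mathfrak g_\lambda$ satisfy $[w,Jw]\in\mathfrak a$, and put $e_+=\frac12(w-\sqrt{-1}Jw)$. Let $\mathfrak l_j\subset\mathfrak l\otimes\mathbb C$ be the weight space of weight $\sqrt{-1}\,j\lambda$. Then $\operatorname{ad}e_+$ maps $\mathfrak l_0$ onto $\mathfrak l_1$ and $\mathfrak l_1$ onto $\mathfrak l_2$.*

Indeed, pairing with $\mathfrak a$ shows that $[w,Jw]$ is a nonzero multiple of the vector dual to $\lambda$. So $e_+$ and $\bar e_+$ generate a copy of $\mathfrak{sl}_2$ whose weight spaces in $\mathfrak l\otimes\mathbb C$ are the $\mathfrak l_j$. The claim is the usual surjectivity of the raising operator.

The hypothesis of (b) holds for any nonzero $w\in\mathfrak p_\lambda$, because $[w,Jw]$ lies in $\mathfrak p$ and commutes with $\mathfrak a$. Since $\operatorname{ad}e_+$ kills $e_+$, we get $m_\lambda>m_{2\lambda}$. Hence $\dim V>\dim\mathfrak g_{2\lambda}$, and there is a nonzero $y\in V\cap\mathfrak g_\lambda$. Put $w=Jy$.

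Choose a smooth path in $\operatorname{Ad}(H)x$ through $x$ with velocity $L^{-1}y$. Write its image under $L$ as $\operatorname{Ad}(g_s)x$ with $g_0=e$ and $\dot g_0\perp\mathfrak m\oplus\mathfrak a$. From $[\dot g_0,x]=y$ we get $\dot g_0=w$. Differentiating (a) gives $[w,\mathfrak m]\perp y$, that is, $[w,y]\perp\mathfrak m$. Since $[w,y]$ commutes with $x$, it lies in $\mathfrak a$.

Thus (b) applies to $w$. Also $\operatorname{ad}w$ preserves the subspace $\mathfrak a\oplus\mathbb Ry$ of $L\mathfrak p$, so (a) applies to $g_s=\exp(sw)$. Differentiating twice, we find
$$(\operatorname{ad}w)^2\mathfrak m\perp V .$$
For $m\in\mathfrak m$ the vector $(\operatorname{ad}w)^2m$ has no $\mathfrak g_\lambda$-component. Its $\mathfrak g_{2\lambda}$-component is $2\operatorname{Re}\,(\operatorname{ad}e_+)^2m$.

The operator $(\operatorname{ad}e_+)^2$ kills $\mathfrak a$. So by (b) the vectors $(\operatorname{ad}e_+)^2m$ span $\mathfrak l_2$ over $\mathbb C$, and their real span has dimension at least $m_{2\lambda}$. The map $\operatorname{Re}:\mathfrak l_2\to\mathfrak g_{2\lambda}$ is a real isomorphism. Hence the projection of $V$ to $\mathfrak g_{2\lambda}$ has dimension at most $2m_{2\lambda}-m_{2\lambda}$. Its kernel $V\cap\mathfrak g_\lambda$ has dimension at least $m_\lambda$. ∎

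Combining Lemma 3 with (3.3) separates the roots $\lambda$ and $2\lambda$ and determines the behavior of $\Lambda_t$.

**Lemma 4.** *At every point of $\psi^*G$ the following hold.*

(i) *$[Lx,[Ly,Lz]]=L[x,[y,z]]$ for all $x,y,z\in\mathfrak p$.*

(ii) *For every $x$ the curve $\Lambda_t$ is smooth and satisfies $\ddot\Lambda_t=-R_G\Lambda_t$.*

(iii) *The expression $A_xy:=\dot\Lambda_0y$ is bilinear in $x,y$ and continuous on $\psi^*G$. It satisfies $A_xx=0$ and $A_xy\perp L\mathfrak p$.*

*Proof.* Let $x$ be regular in some $\mathfrak a$. Conjugating all $\Lambda_t$ by one element of $G$, we may assume that $\Lambda_0$ is the identity on $\mathfrak a$. By Lemma 3(i), $\Lambda_t=\operatorname{Ad}(b_t)$ on $\mathfrak a$. Since $\Lambda_tx=x$ we have $b_t\in Z$, so every $\Lambda_t$ is the identity on $\mathfrak a$.

We claim that
$$\Lambda_t\mathfrak p_\mu\subset\mathfrak g_\mu\quad\text{for all roots }\mu.\tag{3.4}$$
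Let $\lambda$ be indivisible and scale $x$ so that $\lambda(x)=1$. Put $V_t=\Lambda_t(\mathfrak p_\lambda\oplus\mathfrak p_{2\lambda})$, and let $U_t$ be its projection to $\mathfrak g_\lambda$. The operators in (3.3) act as follows:
$$S_G(t)=\begin{cases}2\sin(t/2)&\text{on }\mathfrak g_\lambda,\\ \sin t&\text{on }\mathfrak g_{2\lambda},\end{cases}\qquad S_X(t)=\begin{cases}\sin t&\text{on }\mathfrak p_\lambda,\\ \frac12\sin 2t&\text{on }\mathfrak p_{2\lambda}.\end{cases}$$
Taking $t-s=\pi$ in (3.3) gives $U_s\perp U_{s+\pi}$. By Lemma 3(iii) both spaces have dimension at least $m_\lambda=\frac12\dim\mathfrak g_\lambda$. Therefore
$$U_s=V_s\cap\mathfrak g_\lambda,\qquad \dim U_s=m_\lambda,\qquad U_s\oplus U_{s+\pi}=\mathfrak g_\lambda .$$

Now let $y\in\mathfrak p_{2\lambda}$, so that $S_X(\pm\pi/2)y=0$. By (3.3) the $\mathfrak g_\lambda$-component of $\Lambda_sy$ is orthogonal to both $U_{s-\pi/2}$ and $U_{s+\pi/2}$. These span $\mathfrak g_\lambda$, so $\Lambda_sy\in\mathfrak g_{2\lambda}$. The orthogonal complement of $\Lambda_s\mathfrak p_{2\lambda}$ in $V_s$ is then $U_s$, and it also equals $\Lambda_s\mathfrak p_\lambda$. This proves (3.4).

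(i) By (3.4) we have $\operatorname{ad}_{Lx}^2L=L\operatorname{ad}_x^2$ for regular $x$, and by continuity for all $x$. Polarizing, $L$ preserves the expression $T(x,y;z)=[x,[y,z]]+[y,[x,z]]$. The Jacobi identity gives $3[x,[y,z]]=T(x,y;z)-T(x,z;y)$, and (i) follows.

(ii) Let $x$ be regular and $y,y'\in\mathfrak p_\mu$, and put $\nu=\mu(x)$. By (3.3) and (3.4),
$$\langle\Lambda_sy,\Lambda_ty'\rangle=\cos\frac{\nu(t-s)}2\,\langle y,y'\rangle .\tag{3.5}$$
So $\Lambda_0y$ and $\Lambda_{\pi/\nu}y$ are orthogonal, and the projection of $\Lambda_ty$ to their span has full norm. This means that
$$\Lambda_ty=\cos(\nu t/2)\,\Lambda_0y+\sin(\nu t/2)\,\Lambda_{\pi/\nu}y .$$
Hence for regular $x$
$$\Lambda_t=\cos(t\sqrt{R_G})\,L+S_G(t)A_x .\tag{3.6}$$
For small $t\ne0$ the operator $S_G(t)$ is invertible. So (3.6) expresses $A_x$ through $L$ and $\Lambda_t$, which are continuous in $(p,u,x)$ for all $x$. It follows that (3.6) holds for all $x$, with $A_x$ continuous.

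(iii) By (3.2), $A_x$ is the sum of $\frac12\operatorname{ad}_{Lx}L$ and the derivative of $L$ along the tangent vector $(p\,Lx,\,ux)$ to $\psi^*G$. So it is linear in $x$ wherever the Lipschitz map $L$ is differentiable. This holds almost everywhere, and linearity follows everywhere by continuity. The equality $A_xx=0$ holds because $\Lambda_tx$ is constant. Orthogonality follows from (3.4) and (3.5) for regular $x$, and then for all $x$. ∎

# 4 Gauge-fixing and uniqueness

The tensor $A$ is O'Neill's tensor of the submersion $\psi$. In this chapter we identify it with half the Lie bracket and then reconstruct $\psi$ along horizontal broken geodesics. Such reconstructions are classical for submersions with totally geodesic fibers [Es]. Here nothing is assumed about the fibers.

## 4.1 Symmetric targets

Write $\mathfrak g=\bigoplus\mathfrak g^i$ as a sum of minimal $\theta$-invariant ideals, with $\mathfrak g^i=\mathfrak h^i\oplus\mathfrak p^i$. Each $\mathfrak g^i$ is either simple or a sum of two simple ideals exchanged by $\theta$. Since $\theta$ fixes no simple ideal pointwise, $\mathfrak h^i=[\mathfrak p^i,\mathfrak p^i]$. In particular no nonzero element of $\mathfrak g^i$ commutes with $\mathfrak p^i$. The restricted root system of each $\mathfrak g^i$ is irreducible [He].

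Any isometric map $L:\mathfrak p\to\mathfrak g$ that preserves triple brackets extends to a homomorphism $\rho:\mathfrak g\to\mathfrak g$ by
$$\rho[x,y]=[Lx,Ly].$$
This is well defined and isometric on $\mathfrak h$, because
$$\langle[Lx,Ly],[Lz,Lw]\rangle=\langle[[Lx,Ly],Lz],Lw\rangle=\langle[x,y],[z,w]\rangle .$$
The homomorphism property follows from the Jacobi identity.

**Lemma 5.** *A linear map $z:\mathfrak p^i\to\mathfrak p^i$ with $[z(x),x]=0$ for all $x$ is a scalar.*

*Proof.* Taking $x$ regular shows that $z$ preserves every maximal abelian subspace $\mathfrak a\subset\mathfrak p^i$. Polarization gives $[z(x),y]=[x,z(y)]$. For $x\in\ker\lambda$ and $0\ne y\in\mathfrak p_\lambda$, the $\mathfrak h_\lambda$-component of this identity says that $\lambda(z(x))=0$. So every root is an eigenvector of the transpose of $z|_{\mathfrak a}$.

Two roots that are neither orthogonal nor proportional have the same eigenvalue, because their sum or difference is a root. By irreducibility $z$ is a scalar on $\mathfrak a$. Thus every vector of $\mathfrak p^i$ is an eigenvector, and $z$ is a scalar. ∎

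A superscript $\mathfrak s$ will denote the component in a simple ideal $\mathfrak s$ of $\mathfrak g$.

**Lemma 6.** *For every simple ideal $\mathfrak s$ there is a sign $\epsilon_{\mathfrak s}$ such that at all points of $\psi^*G$*
$$(A_xy)^{\mathfrak s}=\tfrac12\,\epsilon_{\mathfrak s}\,[Lx,Ly]^{\mathfrak s}.$$

*Proof.* Let $\mathfrak s\subset\mathfrak g^i$. By Lemma 4(i), each $\Lambda_t$ extends to a homomorphism $\rho_t$. Since $\Lambda_ty$ is conjugate to $y$, the component $\rho_t^{\mathfrak s}$ vanishes on $\mathfrak g^j$ for $j\ne i$ and is nonzero on $\mathfrak g^i$.

If $\mathfrak g^i$ is simple, $\rho_t^{\mathfrak s}$ is an automorphism of it. Otherwise it kills one of the two simple summands and maps each of $\mathfrak h^i$ and $\mathfrak p^i$ bijectively onto $\mathfrak s$. In both cases it is onto, and its kernel does not depend on $t$. So $\rho_t^{\mathfrak s}=\alpha_t\rho_0^{\mathfrak s}$ for a smooth curve $\alpha_t$ of automorphisms of $\mathfrak s$. Derivations of $\mathfrak s$ are inner, so
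$$(A_xy)^{\mathfrak s}=[\zeta(x),(Ly)^{\mathfrak s}]$$
for a unique $\zeta(x)\in\mathfrak s$. It is linear in $x$ by Lemma 4(iii).

We claim that $\zeta(x)=(Lz(x))^{\mathfrak s}$ with $z(x)\in\mathfrak p^i$. This is clear if $\mathfrak g^i$ is not simple. If it is simple, then $\rho_0$ is an isometric automorphism of $\mathfrak g^i$. Write $\zeta(x)=\rho_0(\eta+z(x))$ with $\eta\in\mathfrak h^i$. The condition $A_xy\perp L\mathfrak p$ gives $[\eta,\mathfrak p^i]=0$, so $\eta=0$.

Thus $(A_xy)^{\mathfrak s}=\rho_0^{\mathfrak s}[z(x),y]$. As $\rho_0^{\mathfrak s}$ is injective on $\mathfrak h^i$, the identity $A_xx=0$ gives $[z(x),x]=0$ for all $x\in\mathfrak p$. Polarizing shows that $z$ vanishes on $\mathfrak p^j$ for $j\ne i$. By Lemma 5 it is a scalar $c$ on $\mathfrak p^i$. Hence
$$(A_xy)^{\mathfrak s}=c\,[Lx,Ly]^{\mathfrak s}.$$

The norm of $(\Lambda_ty)^{\mathfrak s}$ is constant, again because $\Lambda_ty$ is conjugate to $y$. Differentiate its square twice and use Lemma 4(ii). This gives $|(A_xy)^{\mathfrak s}|=\frac12|[Lx,Ly]^{\mathfrak s}|$, so $c=\pm\frac12$. Finally, $c$ is continuous on the connected space $\psi^*G$. ∎

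The group $G$ is the product of its simple factors. Let $g\mapsto g^\epsilon$ be the isometry that inverts the factors with $\epsilon_{\mathfrak s}=-1$.

**Theorem 5.** *Let $H=G^\theta$ and let $\psi$ be a $1$-Lipschitz map homotopic to $\varphi$. Then there are $u\in G$ and an isometric automorphism $\alpha$ of $G$ such that*
$$\psi(g)=u\,\alpha(g^\epsilon)\,o .$$

*Proof.* **Normalization.** Replace $\psi(g)$ by $\psi(g^\epsilon)$. An isometry of $G$ preserves geodesics, parallel transport and the curvature tensor, and the last is a multiple of the triple bracket. So the first equality of (3.1) and Lemma 4 remain true. Inversion of a factor reverses the sign of its Lie bracket, viewed as a tensor field. By Lemma 6 we now have
$$A_xy=\tfrac12[Lx,Ly]\tag{4.1}$$
everywhere.

**The automorphism.** Choose $u$ with $\psi(e)=uo$, and let $\rho$ be the extension of $L_{e,u}$. It is isometric on $\mathfrak p$ and on $\mathfrak h$. By (4.1) and Lemma 4(iii), $\rho\mathfrak h\perp\rho\mathfrak p$. So $\rho$ is an isometric automorphism of $\mathfrak g$. It integrates to an automorphism of $G$, also denoted by $\rho$.

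**Gauge-fixing.** By (3.2) and (4.1), at every point of $\psi^*G$
$$\frac{d}{dt}\Big|_{t=0}L_{p\exp tLx,\;u\exp tx}=A_x-\tfrac12\operatorname{ad}_{Lx}L=0 .$$
So $L$ is constant along the curves $(p\exp tLx,\ u\exp tx)$. These are the curves over horizontal geodesics along which the isotropic part of $u^{-1}du$ vanishes. Starting from $(e,u)$ and applying (3.1) repeatedly, we obtain
$$\psi\big(\rho(\exp x_1\cdots\exp x_n)\big)=u\exp x_1\cdots\exp x_n\,o$$
for all $x_1,\dots,x_n\in\mathfrak p$. Since $\mathfrak p$ generates $\mathfrak g$, these products exhaust $G$. The theorem follows with $\alpha=\rho^{-1}$. ∎

## 4.2 Targets fibered over symmetric spaces

We return to an arbitrary closed subgroup $H\subset G^\theta$. As before, $\mathfrak p$ is the $(-1)$-eigenspace of $\theta$.

*Proof of Theorem 3.* A minimizer $\psi$ is $1$-Lipschitz, since $\varphi$ is. Let $q:G/H\to G/G^\theta$ be the natural Riemannian submersion. Theorem 5 applies to $q\circ\psi$ and gives $q\circ\psi=q\circ\varphi\circ\Phi_0$, where $\Phi_0(g)=u\,\alpha(g^\epsilon)$. Hence
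$$\psi(\Phi_0^{-1}(g))=g\,\chi(g)\qquad\text{for some map }\chi:G\to G^\theta/H .$$

Let $x\in\mathfrak p$. The path $t\mapsto\psi(\Phi_0^{-1}(g\exp tx))$ is $|x|$-Lipschitz, and its projection by $q$ has speed $|x|$. So it is the horizontal lift of that projection, namely $g\exp(tx)\chi(g)$. Therefore $\chi(g\exp x)=\chi(g)$.

Since $\exp\mathfrak p$ generates $G$, the map $\chi$ is a constant $hH$. Thus $\psi=\varphi\circ\Phi$ with $\Phi(g)=\Phi_0(g)h$. ∎

Absorbing $h$ into $u$ and $\alpha$, we may again write $\Phi(g)=u\,\alpha(g^\epsilon)$.

*Proof of Corollary 4.* Compose the minimizer with the projection $G\to G/K$. The result is $1$-Lipschitz and homotopic to $\varphi$, so it equals $\varphi\circ\Phi$ with $\Phi$ as above.

Write $G=G'\times G''$, where $G'$ is the product of the inverted factors. The map $\varphi\circ\Phi$ is constant on cosets of $K$. So for every $k=(k',k'')\in K$ and $g'\in G'$,
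$$(g'k'^{-1}g'^{-1},\,k'')\in\alpha^{-1}(H).$$
For fixed $k$, the ratios of these elements form a connected conjugation-invariant set. They generate a connected normal subgroup of $G$ contained in $\alpha^{-1}(H)$. This subgroup is trivial, because $H$ contains no simple factor. So $k'$ is central.

It follows that $K_1=\alpha(K^\epsilon)$ is a closed subgroup of $H$ and that $\Phi(gK)=\Phi(g)K_1$. Hence $\Phi$ descends to the required isometry $G/K\to G/K_1$. ∎

# Conclusions

Theorems 1 and 2 decide the conjecture as it was posed: minimality always holds and uniqueness does not. Theorem 3 suggests that uniqueness holds for $G\to G/H$ for every closed subgroup $H$. We have not proved this when $H$ lies in no symmetric subgroup, as for $G_2\subset Spin_7$. The proof of Lemma 2 uses that the energy on the loop space of the target is a perfect Morse function, and a substitute for this fact would be needed.

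It would also be interesting to know which Riemannian submersions minimize $\int|d\psi|^p$ for large $p$, or the distortion of areas. For areas one would lift surfaces instead of loops. The isotropic part then has curvature and can no longer be removed completely.

# Bibliography

[AK] D. Auckly, L. Kapitanski, Analysis of $S^2$-valued maps and Faddeev's model, *Comm. Math. Phys.* 256 (2005), 611–620.

[BG] V. Berestovskii, L. Guijarro, A metric characterization of Riemannian submersions, *Ann. Global Anal. Geom.* 18 (2000), 577–588.

[BS] R. Bott, H. Samelson, Applications of the theory of Morse to symmetric spaces, *Amer. J. Math.* 80 (1958), 964–1029.

[DGS] D. DeTurck, H. Gluck, P. Storm, Lipschitz minimality of Hopf fibrations and Hopf vector fields, *Algebr. Geom. Topol.* 13 (2013), 1369–1412.

[Es] R. Escobales, Riemannian submersions with totally geodesic fibers, *J. Differential Geom.* 10 (1975), 253–276.

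[Gr] M. Gromov, Homotopical effects of dilatation, *J. Differential Geom.* 13 (1978), 303–310.

[He] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[Ko] S. Koshkin, *Homogeneous Spaces and Faddeev-Skyrme Models*, Ph.D. dissertation, Kansas State University, 2006.

[Mi] J. Milnor, *Morse Theory*, Princeton University Press, 1963.

[Na] D. Nadler, Perverse sheaves on real loop Grassmannians, *Invent. Math.* 159 (2005), 1–73.

[Ri] T. Rivière, Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$, *Comm. Anal. Geom.* 6 (1998), 427–483.

[Se] J.-P. Serre, Homologie singulière des espaces fibrés, *Ann. of Math.* 54 (1951), 425–505.

[We] H. Wen, Lipschitz minimality of the multiplication maps of unit complex, quaternion and octonion numbers, *Algebr. Geom. Topol.* 14 (2014), 407–420.

[WZ] G. Wang, M. Zhang, The sharp curl-Sobolev inequality, arXiv:2607.23827.
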